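# First-order transitions in the steady-state phase diagram of a lattice Bose gas coupled to a membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A membrane coupled to bosons in an optical lattice is displaced above a critical coupling, and it can drive the atoms from a superfluid into a Mott insulator. Existing theories treat the atoms in mean field and find both transitions continuous. We keep the full one-dimensional many-body problem, with all Bloch bands, and prove that the phase diagram changes qualitatively. At any interaction strength, the displaced phase consists of windows in the lattice depth, with a continuous transition at the deep end and a jump at any nonzero shallow end. The membrane transition is always continuous for the ideal gas, and for the Tonks–Girardeau gas up to unit filling. For every finite repulsion, however, Bogoliubov fluctuations make it first order at high filling, and we obtain the transition line and the jump. At fixed chemical potential we find the exact coupling at which the gas collapses. In the Tonks–Girardeau limit, the coupling drives a superfluid into a Mott insulator through a first-order transition, whose jump survives at large finite repulsion.

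## I. Introduction

Light reflected from a cavity containing a membrane can form an optical lattice for a distant atomic cloud, and so couple the two [1]. Such hybrids are of interest for two reasons. The atoms can cool and control the membrane [2], and the membrane mediates a global interaction between the atoms. A collective atom–membrane instability has been observed in this setting [3].

Mann *et al.* [4] used Gross–Pitaevskii (GP) theory to predict a second-order transition to a state with a displaced membrane. Gao and Liang [5] combined Gaussian Wannier functions with a mean-field Bose–Hubbard model. They found four phases: the membrane shows coherent or incoherent vibration (CV or ICV), and the atoms form a superfluid (SF) or a Mott insulator (MI). First-order transitions were later found for a different coupling, which involves internal atomic states [6].

Related results are known for cavities. One collective mode reduces exactly to a self-consistent field [7]. Hörmann [8] has classified the resulting transitions for magnets, including those made first order by the Larkin–Pikin mechanism [9]. First-order Mott transitions appear in an effective theory of cavity-generated lattices [10]. Free fermions have a tricritical filling [11], and fluctuations make self-organization first order in multimode cavities [12]. For the model of Refs. [4, 5], the order of the transitions beyond atomic mean-field theory has, to our knowledge, remained open.

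We address this question in the continuum model. Our main results are the following.

1. For every interaction strength we determine the geometry of the CV region (Result 1).

2. At fixed filling, the membrane transition is continuous at all depths for the ideal gas, and for the Tonks–Girardeau (TG) gas with at most one atom per site (Result 2). For every finite repulsion it becomes first order at high filling (Result 3), although GP theory gives the leading energy exactly there.

3. At fixed chemical potential, the ensemble of Ref. [5], a globally stable state exists precisely below an explicit coupling (Result 4). In the TG limit, the SF–MI transition driven by the coupling exists and is first order (Result 5).

Section II defines the model. Section III reduces it to a one-variable problem and derives the equation of state at high density. Section IV gives the phase diagram, and Sec. V contains remarks and conclusions.

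## II. Model Hamiltonian

We set $\hbar$, the laser wave number and the recoil energy to one, so the lattice period is $\pi$. On a ring of $N_L$ sites the Hamiltonian is [1, 4, 5]

$$
H=H_a+\Omega a^\dagger a-\frac{\Lambda}{\sqrt{N_L}}(a+a^\dagger)\int dz\,\Psi^\dagger\sin(2z)\Psi ,
$$

$$
H_a=\int dz\Big[\Psi^\dagger(-\partial_z^2+V\sin^2z)\Psi+\frac g2\Psi^{\dagger2}\Psi^2\Big]. \tag{1}
$$

Here $V>0$ and $0\le g\le\infty$. The filling is $\rho$ atoms per site.

As in Refs. [4, 5], we take $N_L\to\infty$ first and describe the membrane by an amplitude $\langle a\rangle/\sqrt{N_L}=\alpha=\alpha_1+i\alpha_2$ with damping rate $\gamma$:

$$
i\dot\alpha=(\Omega-i\gamma)\alpha-\Lambda S,\qquad S=\frac1{N_L}\int dz\,\langle\Psi^\dagger\sin(2z)\Psi\rangle .
$$

With $\tilde\Omega=\Omega+\gamma^2/\Omega$, this gives $\ddot\alpha_1+2\gamma\dot\alpha_1+\Omega\tilde\Omega\alpha_1=\Omega\Lambda S$. The atoms obey the full many-body Schrödinger equation in the resulting potential. Hence

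$$
F=\frac{\dot\alpha_1^2}{\Omega}+\tilde\Omega\alpha_1^2+\frac{\langle H_a\rangle}{N_L}-2\Lambda\alpha_1S \tag{2}
$$

satisfies $\dot F=-4\gamma\dot\alpha_1^2/\Omega\le0$.

Following Ref. [4], we define the steady state as the global minimum of $F$. At fixed chemical potential we minimize $F-\mu\rho$. In case of a tie we take the smallest $|\alpha_1|$. For $\gamma=0$ this is the ground-state problem of $H$ in the thermodynamic limit [7].

The state is CV if $\alpha\ne0$ and ICV otherwise. MI means incompressible at positive integer filling, and SF means the compressible liquid.

## III. Treatment beyond mean field

### Reduction to the effective depth

The atoms see the potential $V/2-(W/2)\cos(2z-\theta)$, where

$$
W=\sqrt{V^2+(4\Lambda\alpha_1)^2}. \tag{3}
$$

The shift $\theta$ does not affect their energy. Let $e(W,\rho)$ be the exact ground-state energy per site in the potential $-(W/2)\cos2z$. Let

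$$
P(W,\nu)=\max_\rho\,[\nu\rho-e(W,\rho)],\qquad \nu=\mu-V/2,
$$

be the pressure per site. We use the standard facts that these thermodynamic limits exist and are Legendre transforms of each other [13].

Write $f=e$ at fixed $\rho$, and $f=-P$ at fixed $\nu$. The function $f(W)$ is concave. Its derivative gives the density modulation $M=-2f'(W)=N_L^{-1}\langle\sum_j\cos2z_j\rangle\le\rho$. Minimizing Eq. (2) amounts to minimizing

$$
G(W)=\frac{W^2}{4\kappa}+f(W)\quad\text{over }W\ge V,\qquad \kappa=\frac{4\Lambda^2}{\tilde\Omega}. \tag{4}
$$

This is a functional of the type used in Refs. [7, 8]. Its special feature is that, at fixed $\rho$ or $\nu$, the bare depth enters only through the constraint.

We will use two consequences. First, a concave kink cannot be a minimum, so a minimizer with $W>V$ obeys

$$
W=\kappa M(W). \tag{5}
$$

Second, minimizers $W_1,W_2$ at $\kappa_1<\kappa_2$ satisfy $W_1\le W_2$. This follows by adding the two minimality inequalities.

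### Equation of state at high density

Fix $0<g<\infty$. Put $\nu=s\xi$, $W=2su$ and $y(z)=\xi+u\cos2z$. Let $y_+=\max(y,0)$, and let a bar denote the average over one period.

**Lemma.** *As $s\to\infty$, uniformly for bounded $\xi$ and $u$,*

$$
P=\frac{\pi s^2}{2g}\,\overline{y_+^2}+\frac{\sqrt2}{3}\,s^{3/2}\,\overline{y_+^{3/2}}+o(s^{3/2}). \tag{6}
$$

The second term is the local form of the known Bogoliubov correction [14]. It will decide the order of the transition, so we prove that inhomogeneity adds nothing of the same size. We use the box method of Lieb and Yngvason [15]. For rigorous Bogoliubov theory with regular interactions, see Ref. [16].

*Proof.* Fix a large $R$. Divide each period into equal boxes of length $\ell$, with $s\ell^2\to R^2$. Rescale a box to $[0,1]$ and measure energies in units of $\ell^{-2}$. Its grand-canonical Hamiltonian is

$$
K=T+\hat g\sum_{i<j}\delta(x_i-x_j)-hN-\sum_jw(x_j).
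$$

Here $T$ is the kinetic energy and $\hat g=g\ell\to0$. The number $h$ is the box average of $s\ell^2y$ and is bounded. The remainder $w$ has zero mean and $|w|\le C\hat g$.

With $p\in\{\pi,2\pi,\dots\}$, define

$$
J(b)=\frac12\sum_p\Big[p^2+b-\sqrt{p^4+2bp^2}\Big].
$$

The summand decreases with $p$, so comparison with the integral gives

$$
0\le\frac{\sqrt2}{3\pi}b^{3/2}-J(b)\le\frac b2. \tag{7}
$$

Steps (i)–(iv) bound the energy from below, using Neumann conditions on the boxes. In (i)–(iii) we assume $b=\hat gN\le b_0$, with $b_0$ fixed. The box modes are the constant function and $u_p=\sqrt2\cos px$. The number of atoms outside the constant mode obeys $N_+\le T$.

(i) *One-body fluctuations.* Let $\zeta$ be real and bounded with zero mean. The operator $\sum_j\zeta(x_j)$ is $a_0^\dagger a(\zeta)+\mathrm{H.c.}$ plus a term bounded by $\|\zeta\|_\infty N_+$. Therefore

$$
\Big\langle\Big(\sum_j\zeta(x_j)\Big)^2\Big\rangle\le9\|\zeta\|_\infty^2\,N\,(1+\langle T\rangle). \tag{8}
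$$

(ii) *High momenta.* Write

$$
\delta(x-x')=1+\sum_{p\le Q}u_p(x)u_p(x')+\delta_Q(x,x').
$$

By Cauchy–Schwarz, the tail $p>Q$ of the cosine series of a function $\zeta$ is at most $CQ^{-1/2}\|\zeta'\|_2$. Apply this to $|\chi(\cdot,x')|^2$ for a two-body function $\chi$, use $\|\cdot\|_\infty\le C\|\cdot\|_{H^1}$, and integrate over $x'$. This gives

$$
|\langle\chi,\delta_Q\chi\rangle|\le CQ^{-1/2}\|\chi\|_{H^1}^2 .
$$

Now split $\chi$ into its constant part and the orthogonal part. The constant part alone contributes zero. On the orthogonal part $\|\chi\|_{H^1}\le C\|\nabla\chi\|_2$, so the sum over pairs contributes at most $CbQ^{-1/2}\langle T\rangle$ in modulus.

The cross terms sum to $(\hat g/2)\sum_{p>Q}\langle a_0^{\dagger2}a_p^2+\mathrm{H.c.}\rangle$. Their modulus is at most $b\sum_{p>Q}\sqrt{n_p(n_p+1)}$, where $n_p=\langle a_p^\dagger a_p\rangle$. Since $\sum_pp^2n_p=\langle T\rangle$, we obtain

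$$
\Big|\Big\langle\hat g\sum_{i<j}\delta_Q(x_i,x_j)\Big\rangle\Big|\le CQ^{-1/2}(1+\langle T\rangle). \tag{9}
$$

Each mode $p\le Q$ contributes at least $-b$ to the interaction. The constant trial function has energy $\hat gN(N-1)/2-hN$. Using Eq. (9) with one fixed large $Q$, we conclude that $\langle T\rangle\le C$ in the ground state. We work in that state from now on.

(iii) *Low momenta.* Put $\eta_p=N^{-1/2}\sum_ju_p(x_j)$. By Eq. (8), $\langle\eta_p^2\rangle\le C$, the $w$ term is $O(\hat g^{1/2})$, and

$$
\Big\langle\hat g\sum_{i<j}u_p(x_i)u_p(x_j)\Big\rangle=\frac b2\big(\langle\eta_p^2\rangle-1\big)+O(\hat g^{1/2}). \tag{10}
$$

Let $X$ be a real Lipschitz vector field tangent to the boundary of $[0,1]^N$. Expanding $\|(\nabla+X)\psi\|^2\ge0$ gives $\langle T\rangle\ge\langle\operatorname{div}X-X^2\rangle$. We choose

$$
X_j=N^{-1/2}\sum_{p\le Q}t_p\,\phi(\eta_p)\,u_p'(x_j),\qquad p^2(t_p+t_p^2)=\frac b2,\quad t_p\ge0,
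$$

where $\phi(\eta)$ is $\eta$ clipped to $[-A,A]$.

The product $u_p'u_{p'}'$ equals $p^2\delta_{pp'}$ plus a function of zero mean. By Eq. (8) and $t_p\le b$, the zero-mean parts contribute $O(bN^{-1/2})=O(\hat g^{1/2})$ at fixed $Q$ and $A$. Thus

$$
\begin{aligned}
\langle T\rangle&\ge\sum_{p\le Q}p^2\big\langle t_p\phi'(\eta_p)-t_p\eta_p\phi(\eta_p)-t_p^2\phi(\eta_p)^2\big\rangle-O(\hat g^{1/2})\\
&\ge\sum_{p\le Q}\Big[p^2t_p-\frac b2\langle\eta_p^2\rangle\Big]-\frac{C_Q}{A^2}-O(\hat g^{1/2}).
\end{aligned}
$$

The last step uses $|\phi(\eta)|\le|\eta|$ and Chebyshev's inequality.

On adding Eq. (10), the terms $\langle\eta_p^2\rangle$ cancel. What remains is $\sum_{p\le Q}(p^2t_p-b/2)\ge-J(b)$. We let $\hat g\to0$, then $A\to\infty$, then $Q\to\infty$. Uniformly for $b\le b_0$,

$$
K\ge\frac{b^2/2-hb}{\hat g}-\frac b2-J(b)-o(1). \tag{11}
$$

(iv) *Atom number.* Choose $b_0=8(1+\sup|h|)$. For small $\hat g$, the right side of Eq. (11) is positive when $b_0/3\le b\le b_0$. Any larger number of atoms can be split into groups of this size. Dropping the repulsion between groups shows that $K>0$ then as well.

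The minimum of Eq. (11) over $b\le b_0$ lies at $b=h_++o(1)$. Hence, for all $N$,

$$
K\ge-\frac{h_+^2}{2\hat g}-\frac{h_+}2-J(h_+)-o(1). \tag{12}
$$

(v) *Trial state.* Take a Gaussian state with mean field $\varphi=\sqrt{1+sy_+/g}-1$. Then $g\varphi^2=sy_++O(\sqrt s)$, and $\int_0^\pi\varphi'^2dz=O(s\ln s)$. The classical energy per site is therefore $-\pi s^2\overline{y_+^2}/2g+O(s\ln s)$.

In each box with $h>0$, we squeeze the Dirichlet modes $\sqrt2\sin px$ with $p\le Q$. All other modes stay in the vacuum. In box units, their quadratic Hamiltonian is

$$
\sum_{p\le Q}\Big[(p^2+h)d_p^\dagger d_p+\frac h2\big(d_p^2+d_p^{\dagger2}\big)\Big],
$$

up to $o(1)$ in the coefficients. We take its ground state, whose energy tends to $-J(h)$ as $Q\to\infty$. Terms odd in the fluctuations vanish, and the quartic term is $O(\hat g)$.

Finally, we sum over the boxes of one period and apply Jensen's inequality to the $h_+^2$ term of Eq. (12). Up to $o(s^{3/2})$,

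$$
\sum\frac{J(h_+)}{\ell^2}\le P-\frac{\pi s^2}{2g}\overline{y_+^2}\le\sum\frac{J(h_+)+h_+/2}{\ell^2}.
$$

By Eq. (7), both sides differ by $O(s^{3/2}/R)$ from a Riemann sum for the second term of Eq. (6). Letting $R\to\infty$ completes the proof. ∎

## IV. Phase diagram

### Phases of the membrane

By Eq. (4), the membrane is CV exactly when $\kappa>\kappa_c$, where

$$
\frac1{\kappa_c(V)}=\sup_{W>V}\frac{4[f(V)-f(W)]}{W^2-V^2}. \tag{13}
$$

The shape of this region follows from the argument of Riesz's rising sun lemma.

**Result 1.** *Fix $g$, $\Lambda$, and either $\rho$ or $\nu$. Suppose $G(W)\to\infty$ as $W\to\infty$, which always holds at fixed $\rho$. The CV depths form disjoint bounded open intervals $(V_-,V_+)$. Throughout each interval,*

$$
W=V_+,\qquad \alpha_1=\pm\frac{\sqrt{V_+^2-V^2}}{4\Lambda}. \tag{14}
$$

*Thus $\alpha_1$ vanishes at $V_+$ with exponent $1/2$. If $V_->0$, it jumps to zero there in a first-order transition.*

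*Proof.* The CV set consists of those $V$ for which $G(W)<G(V)$ for some $W>V$. It is open. Take $V$ in this set, and let $W_*$ be the smallest minimizer on $[V,\infty)$. All of $[V,W_*)$ is CV, while $W_*$ is not. Hence $W_*=V_+$.

If $V_->0$, continuity gives $G(V_-)\ge G(V_+)$. The reverse inequality holds because $V_-$ is ICV. The two states therefore coexist at $V_-$. ∎

Inside a window, the atomic state is independent of $V$ up to a translation. At fixed filling, an SF–MI boundary within the CV region is thus a line of constant $\Lambda$.

We next give two cases in which no jump occurs.

**Result 2.** *Fix the filling. Let $g=0$, or let $g=\infty$ and $\rho\le1$. Then $(M/W)'<0$ for all $W>0$. At every depth there is a single membrane transition, which is continuous, with*

$$
\Lambda_c^2=\frac{\tilde\Omega V}{4M(V)},\qquad|\alpha_1|\propto(\Lambda-\Lambda_c)^{1/2}\quad(\Lambda\downarrow\Lambda_c). \tag{15}
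$$

Inserting the Gaussian estimate $M\approx\rho e^{-1/\sqrt V}$ gives the boundary of Ref. [5].

*Proof.* Let $\epsilon_p$ be the lowest Bloch energy at quasimomentum $p$. The ideal gas has $e=\rho\epsilon_0$. The TG gas has $e=\int_0^\rho\epsilon_p\,dp$, by its mapping to free fermions [17]. With $q=W/4$, it suffices to prove $\epsilon''>\epsilon'/q$ for each $p$, where primes denote $q$ derivatives.

In the plane-wave basis, the Bloch Hamiltonian is $\mathsf h=(p+2j)^2-q(U+U^\dagger)$, with $(Uc)_j=c_{j-1}$. Its lowest eigenvalue is simple, hence analytic, and has a positive normalized eigenvector $c$.

This vector is log-concave. Indeed, the Trotter formula builds $e^{-t\mathsf h}$ from multiplication by Gaussians and convolution with Poisson sequences. Both preserve log-concavity, and $t\to\infty$ projects onto $c$. Hence $c_{j+1}/c_j$ is nonincreasing. It is not constant, because $c$ is normalizable.

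Let $\mathcal R$ be the inverse of $\mathsf h-\epsilon$ on the complement of $c$, extended by zero. Perturbation theory gives

$$
\epsilon''=-8\langle\cos2z\,\mathcal R\cos2z\rangle,\qquad \epsilon'/q=-8\langle\sin2z\,\mathcal R\sin2z\rangle .
$$

The second identity holds because adding $-2r\sin2z$ changes the eigenvalue to $\epsilon(\sqrt{q^2+r^2})$. Write $(\mathcal RUc)_j=c_jw_j$. Subtracting the two identities gives

$$
\epsilon''-\frac{\epsilon'}q=-8\sum_jc_j^2\,\frac{c_{j+1}}{c_j}\,w_j,\qquad\sum_jc_j^2w_j=0. \tag{16}
$$

Multiply $(\mathsf h-\epsilon)(cw)=Uc-\langle U\rangle c$ by $c$ and sum up to $j$:

$$
-q\,c_jc_{j+1}(w_{j+1}-w_j)=\sum_{i\le j}c_i^2\Big(\frac{c_{i-1}}{c_i}-\langle U\rangle\Big)<0 .
$$

The sign follows because the bracket is nondecreasing, is not constant, and has zero mean. So $w_j$ strictly increases. The first sum in Eq. (16) is then the covariance of two oppositely ordered sequences, and it is negative.

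Consequently $W/M$ has a positive derivative, and it tends to infinity because $M\le\rho$. Equation (5) has a solution $W>V$ exactly when $\kappa>V/M(V)$. That solution is unique, and $W-V$ vanishes linearly at threshold. Equation (3) gives the exponent. ∎

The restriction on the TG filling is needed. For free fermions, Xu, Sun and He [11] found that the quartic Landau coefficient changes sign at a filling corresponding here to $\rho\approx1.9$.

We now show that continuity fails for every finite repulsion. Define

$$
B(u)=\overline{(1+u\cos2z)^{3/2}}=\sum_{j\ge0}\binom{3/2}{2j}\binom{2j}{j}\frac{u^{2j}}{4^j},\qquad0\le u\le1 .
$$

All coefficients are positive, so $B$ is strictly convex in $u^2$.

**Result 3.** *Fix $0<g<\infty$ and $0<v<1$, and let $s=g\rho/\pi\to\infty$.*

*(a) At $V=2sv$, increasing $\Lambda$ produces a first-order transition at*

$$
\frac{\tilde\Omega}{4\Lambda^2}=\frac\pi{4g}+\frac{\sqrt2}{3\sqrt s}\,\frac{B(1)-B(v)}{1-v^2}+o(s^{-1/2}). \tag{17}
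$$

*There $4\Lambda|\alpha_1|$ jumps from $o(s)$ to $2s\sqrt{1-v^2}+o(s)$.*

*(b) If $\Lambda$ is fixed by Eq. (17) without the error term, there is a CV window with $V_-/2s\to v$ and $V_+/2s\to1$. Its lower end is a direct first-order ICV–CV transition.*

*Proof.* Put $\varepsilon=\sqrt2\,g/(3\pi\sqrt s)$. The Lemma gives

$$
e=\frac{\pi s^2}g\max_\xi\Big[\xi-\tfrac12\overline{y_+^2}-\varepsilon\,\overline{y_+^{3/2}}+o(\varepsilon)\Big].
$$

The first two terms have a unique maximizer $\xi(u)$, fixed by $\overline{y_+}=1$ and continuous in $u$. The exact bracket is concave in $\xi$, so its maximizers converge to $\xi(u)$, uniformly for bounded $u$. We may therefore evaluate the third term at $\xi(u)$.

For $u\le1$ we have $\xi(u)=1$. Extend $B$ to $u>1$ as the value of $\overline{y_+^{3/2}}$ at $\xi(u)$. Then

$$
e=\frac{\pi s^2}g\Big[\frac12-\frac{u^2}4+D(u)-\varepsilon B(u)+o(\varepsilon)\Big].
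$$

Here $D=0$ for $u\le1$. For $u>1$, the trial value $\xi=1$ gives $D\ge\frac12\overline{(-1-u\cos2z)_+^2}>0$.

Parametrize the coupling by $g/(\pi\kappa)=1/4+\varepsilon\sigma$, with $\sigma\ge0$ bounded. Up to an additive constant and a positive factor, $G$ equals

$$
\Phi(u)+\frac{D(u)}\varepsilon+o(1),\qquad\Phi(u)=\sigma u^2-B(u). \tag{18}
$$

Since $G$ increases for $W>\kappa\rho$, only $u\le2$ matters, and the error is uniform there. The term $D/\varepsilon$ confines minimizers to $u\le1+o(1)$.

(a) The function $\Phi$ is strictly concave in $u^2$ on $[0,1]$. Every minimizer over $u\ge v$ therefore lies within $o(1)$ of $v$ or of $1$, uniformly in $\sigma$. The first is selected for $\sigma>\sigma_v$ and the second for $\sigma<\sigma_v$, where

$$
\sigma_v=\frac{B(1)-B(v)}{1-v^2}.
$$

The minimizer is monotone in $\kappa$, so it jumps between them at $\sigma=\sigma_v+o(1)$. This is Eq. (17).

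(b) At $\sigma=\sigma_v$, we have $\Phi>\Phi(1)$ on $(v,1)$ and $\Phi<\Phi(1)$ on $[0,v)$. Fix a small $\eta>0$. The minimizer over $u\ge v+\eta$ tends to $1$. So $2s(v+\eta)$ lies in a window with $V_+/2s\to1$.

For large $s$, the minimizer over $u\ge v-\eta$ lies below $v+\eta$. Taken as a bare depth, this minimizer is ICV. Hence $v-\eta\le V_-/2s<v+\eta$. ∎

By Eq. (5), the gas jumps to $M/\rho\to1/2$, the value for a fully modulated density. The jump is caused by quantum fluctuations. The Thomas–Fermi term leaves all $u\le1$ degenerate, and the Bogoliubov zero-point energy selects the endpoints.

### Phases of the atoms

We now fix $\mu$, as in Ref. [5]. A deeper lattice draws in more atoms, which displace the membrane further. This feedback has a sharp stability limit.

**Result 4.** *Let $0<g<\infty$. For every $V$ and $\mu$, a global minimum exists if and only if*

$$
\Lambda^2<\frac{2g\tilde\Omega}\pi. \tag{19}
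$$

*Every CV steady state at fixed $\mu$ satisfies $V<W<8g\rho/\pi$.*

*Proof.* Apply the Lemma with $s=W/2$, $u=1$ and $\xi=2\nu/W$. Since $\overline{(\cos2z)_+^2}=1/4$,

$$
G=\Big(\frac1{4\kappa}-\frac\pi{32g}\Big)W^2-cW^{3/2}+o(W^{3/2}),\qquad c>0 .
$$

So $G\to+\infty$ for $\kappa<8g/\pi$, and $G\to-\infty$ otherwise. The last claim follows from Eq. (5) and $M\le\rho$. ∎

The parameters of Ref. [5] are $g=0.2$ and $\tilde\Omega=104$ in our units, so the limit is $\Lambda\approx3.64$. A CV state with $\rho\le2$ then requires $W<1.02$. For these parameters, tight-binding CV Mott states with one or two atoms per site are at best metastable at fixed $\mu$.

Stable CV states at low filling in a deep lattice thus require strong repulsion, so we turn to $g=\infty$. Let $E(p,W)$ be the Bloch dispersion in the extended zone. Then [17]

$$
e=\int_0^\rho E\,dp,\qquad P=\int_0^\infty(\nu-E)_+\,dp=O(W^{3/2}),
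$$

and there is no collapse. The gas is SF when $\nu$ lies inside a band and MI when it lies in a gap.

By Ince's theorem, all gaps of the cosine potential are open for $W>0$ [18]. The band edges are therefore analytic in $W$, and the dispersion departs from them quadratically in $p$.

Call $\nu$ *regular* if no band edge takes the value $\nu$ with zero $W$ derivative. Only countably many values are not regular. The Hellmann–Feynman theorem gives

$$
W\,\partial_WE=E-\tau, \tag{20}
$$

where $\tau>0$ is the kinetic energy of the Bloch state. In particular, every $\nu\le0$ is regular.

**Result 5.** *Let $g=\infty$. Fix $V$ and $\mu$ such that $\nu$ is regular and lies inside a band at depth $V$.*

*(a) For all sufficiently large $\Lambda$, the steady state is a CV Mott insulator.*

*(b) Every SF–MI transition met as $\Lambda$ increases is first order, with jumps in both $\alpha_1$ and $\rho$.*

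*(c) Each such jump of $\alpha_1$ persists, at a nearby coupling, for all sufficiently large finite $g$.*

Part (b) is a realization of the Larkin–Pikin mechanism [8, 9].

*Proof.* A minimizer $W>V$ satisfies

$$
P(W+x)+P(W-x)-2P(W)\le\frac{x^2}{2\kappa},\qquad|x|\le W-V. \tag{21}
$$

For each integer $n\ge0$, the function $P_n(W)=\nu n-e(W,n)$ is convex and obeys $P_n\le P$.

(a) Since $P\to\infty$ as $W\to\infty$, the minimizer tends to infinity with $\kappa$. We need two estimates at large $W$ for Bloch states $\psi$ with $|E-\nu|\le1$, normalized on one period.

First, their kinetic energy diverges uniformly. Multiplying the Schrödinger equation by $\psi^*\cos2z$ and integrating gives

$$
\tfrac W2\langle\cos^22z\rangle\le|E|+\tau+2\sqrt\tau .
$$

If $\tau$ stayed bounded, $|\psi|^2$ would concentrate at the zeros of $\cos2z$. That contradicts $\|\psi\|_\infty^2\le1/\pi+2\sqrt\tau$. By Eq. (20), $\partial_WE\le-1/W$ for large $W$.

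Second, their bands are exponentially narrow. On $|z-\pi/2|\le\pi/6$ we have $(|\psi|^2)''\ge2(W/4-E)|\psi|^2$, while $\|\psi\|_\infty^2=O(\sqrt W)$. Hence $\psi$ is $O(e^{-c\sqrt W})$ near the barrier top, and by the equation so is $\psi'$. The group velocity $\partial_pE=2\pi\operatorname{Im}\psi^*\psi'$ can be evaluated there. The bandwidth is therefore $\Delta=O(e^{-c\sqrt W})$.

Suppose that at a large minimizer $W$, the level $\nu$ lies in the $n$th band or on its edge. Take $x=1/(4W)$. The two estimates give

$$
P(W)\le P_{n-1}(W)+\Delta,
$$

$$
P(W+x)\ge P_n(W+x)\ge P_{n-1}(W+x)+\frac{x}{2W}-\Delta .
$$

Also $P(W-x)\ge P_{n-1}(W-x)$. By convexity of $P_{n-1}$, the left side of Eq. (21) is at least $1/(8W^2)-3\Delta$. For $\kappa\ge1$ the right side is at most $1/(32W^2)$. This is a contradiction, so $\nu$ lies in a gap.

(b) Suppose that at a minimizer $W>V$, the level $\nu$ lies on a band edge, with filling $n$. Then $P(W)=P_n(W)$. By regularity, for one sign of small $x$, the level lies at least $c|x|$ inside the band at depth $W+x$. Adding $\delta$ particles or holes per site gives

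$$
P(W+x)-P_n(W+x)\ge\max_{\delta\ge0}\big(c|x|\delta-C\delta^3\big)=c'|x|^{3/2}. \tag{22}
$$

With the convexity of $P_n$, this violates Eq. (21) for small $x$. So no minimizer puts $\nu$ on a band edge; the case $W=V$ is excluded by hypothesis.

The one-sided limits of $W(\kappa)$ at a transition are themselves minimizers. At an SF–MI transition, one limit therefore has $\nu$ strictly inside a band and the other strictly inside a gap. Thus $W$ jumps, and $\rho$ jumps between a noninteger and an integer.

(c) We first show that $P_g\to P_\infty$ as $g\to\infty$. Clearly $P_g\ge P_\infty$. For an upper bound, cut the ring into Neumann boxes of $L$ sites. At each atom number, the box energy increases to its TG value, by monotone convergence of quadratic forms.

For $N_0$ large and then $g$ large, the grand-canonical box energy is positive for $N_0\le N<2N_0$. By the grouping of step (iv), it is positive for all $N\ge N_0$. The box pressure thus converges to that of free fermions, which tends to $P_\infty$ as $L\to\infty$. Convexity makes the convergence of $P_g$ locally uniform in $W$.

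For bounded $\kappa$, the minimizers stay bounded. This follows from Result 4 and the inequality $P_g\le P_{g_0}$ for $g\ge g_0$, with $g_0$ fixed and large.

Let the TG state jump from $W_1$ to $W_2$ at $\kappa_*$. Between them is a depth $W_0$ at which $\nu$ is a band edge. By (b), $G(W_0)$ exceeds the minimum. For large $g$ and $|\kappa-\kappa_*|\le\eta$ with $\eta$ small, a fixed neighborhood of $W_0$ therefore contains no minimizer. The minimizers lie below this neighborhood at $\kappa_*-\eta$ and above it at $\kappa_*+\eta$, so they jump across it. ∎

## V. Remarks and Conclusions

Our results use the steady-state definition of Sec. II. At finite size, fluctuations of a damped mode can heat the atoms on much longer time scales [19]. We have not treated that regime, or the lifetimes of metastable states.

At intermediate $g$, we have not proved that the Mott boundaries are first order. The argument of Result 5(b) applies wherever a Mott edge has nonzero slope in $W$ and the doping energy has the cubic form used in Eq. (22). That form is expected for a commensurate–incommensurate transition [20], but it would be an additional assumption.

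Result 3 is asymptotic, and the filling it requires can only be estimated. The Thomas–Fermi profile has gradient energy $\rho(1-\sqrt{1-u^2})$ per site. This is convex in $u^2$ and favors the continuous transition of GP theory. Comparing its $u^4$ coefficient with that of the Bogoliubov term suggests a jump in shallow lattices when $\rho\gg g$ and $g^3\rho\gtrsim3\times10^4$. This estimate is not part of the proof. It is consistent with the continuous transition found at weak interaction in Ref. [4].

In conclusion, treating the atoms exactly changes the phase diagram of the atom–membrane hybrid in three ways. The membrane transition becomes first order at high filling for every finite repulsion. At fixed chemical potential, global stability ends at $\Lambda^2=2g\tilde\Omega/\pi$. In the TG limit, the coupling produces the Mott insulator through a jump, which survives at large finite repulsion. The most direct experimental test is Eq. (14): at fixed $\Lambda$ and atom number, the effective lattice depth stays constant as $V$ is varied across a CV window, whatever the interaction strength.
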